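\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Nn}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thmi}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{main}[prop]{Main theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Circular and spherical maximal functions\\ on nilpotent groups of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This work concerns the $L^p$ continuity of maximal averages over horizontal circles and spheres on nilpotent Lie groups, with no restriction on the step. We show that Bourgain's circular maximal theorem is false from step four on. Once an arbitrarily small regularization is allowed, the exponent which replaces $2$ for the class of all nilpotent groups is $3$.

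\subsection*{Maximal functions}

The spherical maximal function of $\R^v$ is bounded on $L^p$ exactly when $p>v/(v-1)$, by Stein \cite{St} for $v\ge3$ and Bourgain \cite{B} for $v=2$. Two kinds of spheres have been considered on nilpotent groups. Kor\'anyi spheres were treated by Cowling \cite{Co} on the Heisenberg group, and by Fischer \cite{F} on groups of type H and on the free two-step groups $N_{v,2}$. Spheres in the first layer were introduced by Nevo and Thangavelu \cite{NT}. For these, the Euclidean range of $p$ holds on every two-step group. For $v\ge 3$ this is due to Ryu and Seeger \cite{RS}, after \cite{MS,NaT}. For circles it is a recent theorem of Li, Song, Wang and Wang \cite{LSWW}.

In higher step, the results known to us concern lacunary radii \cite{RiS,GHW}. The variable coefficient theory \cite{So} requires curvature conditions which are not available here.

\paragraph{Our results.}
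We work with Stein's family $A^\alpha$, as in \cite{St,F}; the spherical means correspond to $\alpha=0$. For circles we find the interior of the set of $(p,\alpha)$, $\alpha\geq0$, for which the maximal inequality holds on all nilpotent groups. For spheres of higher dimension we obtain all $p\ge2$ and $\alpha>0$. The same estimates hold locally for arbitrary smooth vector fields, with no bracket or curvature condition. In that setting the exponents are sharp in every dimension and the regularization cannot be removed.

We do not decide whether $\alpha=0$ is allowed on every nilpotent group when $p$ exceeds the critical exponent.

\subsection*{The $L^2$ theory}

In \cite{NT,F}, the $L^2$ estimates come from the spherical functions of a Gelfand pair. There are no such pairs beyond step two \cite{BJR}. In their place we prove a noncommutative form of the velocity averaging lemma of \cite{GLPS}. High powers of $TT^*$, a device of Christ \cite{Ch} and Ricci--Stein \cite{RiS}, reduce it to test functions with subanalytic phase. On these we use the stationary set idea of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}, and a Schur test suffices.

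For circles we also need the cone decoupling theorem \cite{BD}. We carry it to nilpotent groups by an iteration in the manner of Pramanik and Seeger \cite{PS}, in a weighted form modelled on refined decoupling \cite{GIOW,G6}. The abelian case of our main estimate is close to the restricted projection estimates of \cite{G6}, and we make no claim on that case. For sharp maximal estimates along curves in Euclidean space, see \cite{GOS}.

\subsection*{Organization and statement of the results}

Section 1 fixes the notation and recalls the tools. Section 2 states the main estimate and deduces the positive results from it. Sections 3 and 4 prove this estimate, and Section 5 gives the counterexamples.

Let $N$ be a connected nilpotent Lie group of step at most $k$, and let $X_1,\dots,X_v$, $v\ge2$, belong to its Lie algebra. Write $y\cdot X=\sum y_jX_j$. For $f\in C_c(N)$ and $\alpha>0$, put
\[
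A_tf(x)=\int_{S^{v-1}}f(xe^{t\omega\cdot X})\,d\omega,\qquad
A_t^\alpha f(x)=\int_{|y|<1}f(xe^{ty\cdot X})(1-|y|^2)^{\alpha-1}dy .
\]
The maximal functions are $\A^0f=\sup_{t>0}|A_tf|$ and $\A^\alpha f=\sup_{t>0}|A^\alpha_tf|$. Set
\[
p_2=3,\qquad p_v=2\quad(v\ge3),\qquad \alpha_v(p)=\max\Big(0,\frac{p_v-p}{p(p_v-1)}\Big).
\]

\begin{thmi}[$L^p$ inequality for $\A^\alpha$]\label{T1}
If $1<p<\infty$ and $\alpha>\alpha_v(p)$, then $\|\A^\alpha f\|_{p}\le C\|f\|_{p}$, where $C$ depends only on $v,k,p,\alpha$.
\end{thmi}

For circles, the condition reads $\alpha>0$ and $p(1+2\alpha)>3$. Let $N_{v,k}$ be the free nilpotent group of step $k$ with generators $X_1,\dots,X_v$.

\begin{thmi}[Necessary conditions for circles]\label{T2}
Let $\alpha\ge0$ and suppose that $\A^\alpha$ is bounded on $L^p(N_{2,k})$. Then:
\begin{itemize}
\item[a)] $p(1+3\alpha)\ge 7/3$ if $k\ge4$;
\item[b)] $p(1+3\alpha)\ge 3$ if $k\ge7$;
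\item[c)] $p(1+2\alpha)\ge 3-1/m$ if $m\geq1$ is an integer and $k\ge 2m+1$.
\end{itemize}
\end{thmi}

By a), the circular maximal function of $N_{2,4}$ is unbounded for $2<p<7/3$. By b) and Theorem \ref{T1}, for $k\ge7$ the operators $\A^\alpha$ are bounded on $L^p(N_{2,k})$ for all $\alpha>0$ if and only if $p\ge3$. By c), $\alpha_2(p)$ cannot be lowered for any $p<3$.

Now let $X_1,\dots,X_v$ be smooth compactly supported vector fields on some $\R^n$. Write $e^{t\omega\cdot X}$ for the flow of $\omega\cdot X$, and $W^{\sigma,p}$ for the Euclidean Sobolev space.

\begin{thmi}[Arbitrary vector fields]\label{T3}
For $1<p<\infty$ and $\sigma\ge0$, consider the inequality
\begin{equation}\tag{$*$}
\Big\|\sup_{0<t\le2}\Big|\int_{S^{v-1}}f(e^{t\omega\cdot X}x)\,d\omega\Big|\Big\|_{L^p(dx)}\le C\|f\|_{W^{\sigma,p}},\qquad f\in C_c^\infty(\R^n).
\end{equation}
\begin{itemize}
\item[a)] If $\sigma>\alpha_v(p)$, it holds for every $n$ and all vector fields.
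\item[b)] If $\sigma<\alpha_v(p)$ or $\sigma=0$, it fails for some $n$ and some vector fields.
\end{itemize}
\end{thmi}

\section{Generalities}

\subsection{The groups}

A stratified group is identified with its Lie algebra by the exponential map. We write $r.b$ for the dilations, $|b|$ for the Carnot--Carath\'eodory norm and $Q$ for the homogeneous dimension. An element $Y$ of the Lie algebra acts as a left-invariant vector field, and $e^Y$ also denotes the operator $f\mapsto f(\cdot\,e^Y)$. A \emph{convolution} is an operator $f\mapsto\int f(\cdot\,b)\,d\nu(b)$.

From now on $N=N_{v,k}$. The group $Z=N\times\R$, with points $z=(x,t)$, is stratified. Its first layer $\V$ is spanned by the $X_j$ and the central element $T=\partial_t$. When $v=2$, a \emph{frame} is a basis $(E^0,E^1,E^2)$ of $\V$ with $E^2\in\R T$. Since $N$ is free, every frame is the image of $(X_1,X_2,T)$ under a unique automorphism of $Z$.

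\subsection{Smoothing operators}

Let $Y_0,\dots,Y_m$ be a basis of the first layer of a stratified group, and let $M\ge4$ be an integer. The operator $\mathcal R=(-1)^M\sum_jY_j^{2M}$ is a positive Rockland operator. Its heat kernel is therefore a Schwartz function \cite[Ch.~4]{FS}. The operators
\[
H_\mu=\exp(-\mu^{-2M}\mathcal R),\qquad\mu>0,
\]
are convolutions with its dilates at scale $1/\mu$, and tend strongly to the identity on $L^2$ as $\mu\to\infty$.

\subsection{Decoupling}

For $v=2$, put $\omega(s)=(\cos s,\sin s)$, $V_s=T-\omega(s)\cdot X$ and $V'_s=\partial_sV_s$. Then
\begin{equation}\label{rot}
V_{c+\sigma}=(\cos\sigma)V_c+(\sin\sigma)V_c'+(1-\cos\sigma)T .
\end{equation}
Divide the circle into arcs of length $\theta$. For each arc $I$, with centre $c$, let $G_I$ be a function on $\V\simeq\R^3$ with Fourier support in the plank
\[
\{\xi\in\V^*:\ \lambda/4\le|\xi(T)|\le4\lambda,\ |\xi(V_c)|\le C\lambda\theta^2,\ |\xi(V_c')|\le C\lambda\theta\}.
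\]
By \eqref{rot}, moving $c$ inside $I$ only changes $C$. The cone decoupling theorem \cite[Theorem 1.2]{BD} gives, for every $\epsilon>0$,
\begin{equation}\label{BD}
\Big\|\sum_IG_I\Big\|_4\le C_\epsilon\theta^{-\epsilon}\Big(\sum_I\|G_I\|_4^2\Big)^{1/2}.
\end{equation}

\subsection{Definable functions}

\emph{Definable} means definable in the o-minimal structure $\R_{\rm an}$, that is, globally subanalytic. A \emph{definable family} is a function which is definable jointly in its variables and in finitely many real parameters. We use the following facts \cite{DM}.

Polynomials, and analytic functions restricted to compact intervals, are definable. So is everything obtained from definable objects by a first-order formula, for instance derivatives, limits and inverses. A definable function is $C^1$ off a null set. Finally, take finitely many definable families of real functions of one variable and an integer $n$. Then the line can be cut at a bounded number of points, depending definably on the parameters, so that on each remaining interval each function is $C^n$, monotone and of constant sign.

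\section{The spherical maximal function}

The estimate that we prove allows the function to depend on the direction. This freedom is used in both deductions below, and in the proof itself. For $f$ on $N\times S^{v-1}$, $\ell>0$ and $0<\delta\le1$, put
\[
\K^\ell_\delta f(x)=\sup_{0\le t\le\ell}\frac1{\ell\delta}\int_t^{t+\ell\delta}\int_{S^{v-1}}|f(xe^{r\omega\cdot X},\omega)|\,d\omega\,dr .
\]
By dilation, its norm $\Nn_p(\delta)$ from $L^p(N\times S^{v-1})$ to $L^p(N)$ does not depend on $\ell$. Clearly $1\lesssim\Nn_p(\delta)\lesssim\delta^{-1/p}$. Moreover
\begin{equation}\label{mono}
\Nn_p(\delta')\le4\max(1,\delta/\delta')\,\Nn_p(\delta).
\end{equation}
This is immediate for $\delta'\le\delta$. For $\delta'>\delta$, take $\ell=1$ and cover $[t,t+\delta']$ by intervals of length $\delta$. Those starting in $[1,2]$ are treated by replacing $f$ with $f(xe^{\omega\cdot X},\omega)$.

\begin{main}[Norm of $\K^\ell_\delta$]\label{MT}
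For every $\epsilon>0$, $\Nn_{p_v}(\delta)\le C_{v,k,\epsilon}\,\delta^{-\epsilon}$.
\end{main}

Interpolation with $p=1$ and $p=\infty$ then gives
\begin{equation}\label{allp}
\Nn_p(\delta)\lesssim\delta^{-\alpha_v(p)-\epsilon}.
\end{equation}
We admit the main theorem in the next two subsections.

\subsection{Proof of Theorem \ref{T1}}

The amenable group $N_{v,k}$ acts by measure preserving right translations on the group of the theorem. By transference \cite{CW}, it is enough to treat $N_{v,k}$.

Let $f\ge0$ be a function on $N$, and put
\[
\mathcal M_\delta f=\sup_{j\in\mathbb Z}\K_\delta^{2^j}f,\qquad
m_h^\omega f=\frac1{2h}\int_{-h}^he^{r\omega\cdot X}f\,dr,\qquad \mathcal Mf=\int\sup_{h>0}m_h^\omega f\,d\omega .
\]
The one-dimensional maximal theorem shows that $\mathcal M$ is bounded on $L^p$ for $p>1$. We have $\mathcal M_\delta f\le4\delta^{-1}\mathcal Mf$.

Put $f_j(\cdot,\omega)=m^\omega_{2^j\delta}f-m^\omega_{2^j}f$. The mean of $f$ on a segment of length $h$ and direction $\omega$ is at most twice the value of $m_h^\omega f$ at any point of that segment. Hence
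\[
\K_\delta^{2^j}f\le2\K_\delta^{2^j}f_j+6\mathcal Mf .
\]
For $p\ge2$ we have $\sum_j\|f_j\|_p^p\lesssim\log(2/\delta)\|f\|_p^p$. For $p=2$ this is Plancherel's theorem on each line, and we interpolate with the trivial bound for $p=\infty$. Replacing the supremum in $j$ by an $\ell^{p_v}$ sum, we get $\|\mathcal M_\delta f\|_{p_v}\lesssim\delta^{-\epsilon}\|f\|_{p_v}$.

Interpolating with exponents close to $1$ and with $\infty$, we find that $\mathcal M_\delta$ has norm $O(\delta^{-\alpha_v(p)-\epsilon})$ on $L^p$. Polar coordinates give $\A^\alpha f\lesssim\sum_{m\ge0}2^{-m\alpha}\mathcal M_{2^{-m}}f$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{T3}.a)}

By Littlewood--Paley decomposition, it is enough to bound the left side of $(*)$ by $C\lambda^{\alpha_v(p)+\epsilon}\|f\|_p$ when $f$ has frequencies at most $\lambda$, $\lambda\geq1$. Then $|f|\lesssim g$, where $g=|f|*\lambda^n(1+\lambda|\cdot|)^{-n-1}$. The function $g$ has comparable values at points at distance $O(1/\lambda)$.

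Fix a large $k$, put $\ell=\lambda^{-1/k}$, and cover $[0,2]$ by $O(1/\ell)$ intervals $[t_0,t_0+\ell]$. For one of them, put
\[
h(x,\omega)=g(e^{t_0\omega\cdot X}x),\qquad h^*(x)=\sup_{0\le t\le\ell}\int h(e^{t\omega\cdot X}x,\omega)\,d\omega .
\]
For $a\in N_{v,k}$, substitute the vector fields in the Lie polynomial $\log a$, and let $\Theta_a$ be the time-one flow of the result. The Campbell--Hausdorff formula for flows \cite{NSW} gives
\[
e^{t\omega\cdot X}\Theta_ax=\Theta_{ae^{t\omega\cdot X}}\,x+O(\ell^{k+1}),\qquad |a|\le\ell,\ |t|\le2\ell ,
\]
and the error is $O(1/\lambda)$. Put $h_x(a,\omega)=h(\Theta_ax,\omega)\one_{|a|\le3\ell}$. Then
\[
h^*(\Theta_ax)\lesssim\K^\ell_{1/(\lambda\ell)}h_x(a),\qquad|a|\le\ell .
\]
We integrate the $p$-th power in $a$, use \eqref{allp}, and integrate in $x$. The Jacobians of all the flows are comparable to $1$, so $\|h^*\|_p\lesssim\lambda^{\alpha_v(p)+\epsilon}\|f\|_p$. The sum over the intervals costs $\lambda^{1/k}$, and $k$ is arbitrary. \qed

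\subsection{Plan of the proof of the main theorem}

Fix $\chi\in C_c^\infty(\R)$, nonnegative and equal to $1$ on $[0,2]$. Define on $Z$
\[
F_\omega(x,t)=\chi(t)f(xe^{t\omega\cdot X},\omega),\qquad u=\int F_\omega\,d\omega .
\]
Applying $T-\omega\cdot X$ to $F_\omega$ only replaces $\chi$ by $\chi'$. Let $P_\lambda$, $\lambda=1,2,4,\dots$, be Littlewood--Paley operators in $t$, with spectrum in $\lambda/2\le|\tau|\le2\lambda$ for $\lambda\ge2$. Majorize $\one_{[-1,1]}$ by a nonnegative Schwartz function with spectrum in $[-1,1]$. For $f\ge0$ we obtain
\begin{equation}\label{LP}
\K^1_\delta f\lesssim\sum_{\lambda\le2/\delta}\sup_t|P_\lambda u(\cdot,t)| .
\end{equation}
Bernstein's inequality, $\|\sup_t|P_\lambda u|\|_p\lesssim\lambda^{1/p}\|P_\lambda u\|_p$, disposes of any bounded range of $\lambda$. For large $\lambda$ we use the next two propositions.

\begin{prop}[$L^2$ control of high frequencies]\label{P2}
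Let $G$ be a stratified group, with $Y_0,\dots,Y_m$, $M$ and $H_\mu$ as in Section 1.2. Let $c:[0,1]^d\to\R^{m+1}$ and $\vartheta:[0,1]^d\to\R$ range over a definable family, with $c$ uniformly bounded. Put $D_s=c(s)\cdot Y$. Let $\mu_0\ge1$, and suppose that
\begin{equation}\label{sub}
\int_{[0,1]^d}\frac{ds}{1+|c(s)\cdot\xi+\vartheta(s)|}\le C_0\frac{\log(2+|\xi|)}{|\xi|}\qquad\text{for }|\xi|\ge\mu_0 .
\end{equation}
If $L\ge2$ and $L\mu_0\le\mu\le L^M$, then for all $F\in L^2(G\times[0,1]^d)$,
\[
\Big\|(\Id-H_\mu)\int F_s\,ds\Big\|_2\le CL\mu^{-1/2}\big(\|F\|_2+\|(D_s+i\vartheta(s))F_s\|_2\big).
\]
The constant depends only on $G$, the $Y_j$, $M$, $C_0$ and the family.
\end{prop}

\begin{prop}[$L^3$ inequality for circles]\label{P3}
Let $v=2$ and $M\ge4$. For $\lambda\le2/\delta$,
\[
\Big\|\sup_t|P_\lambda u|\Big\|_{L^3(N)}\le C_M\lambda^{C/M}\,\Nn_3(\delta)^{1/4}\|f\|_3,
\]
where $C$ depends only on $k$.
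\end{prop}

For $v=2$, Proposition \ref{P3} and \eqref{LP} give $\Nn_3(\delta)\lesssim\delta^{-C/M}\Nn_3(\delta)^{1/4}$. Since $\Nn_3(\delta)$ is finite and $M$ is arbitrary, the main theorem follows.

Let $v\ge3$. For a unit vector $e$, the distribution of $\omega\cdot e$ has a bounded density. Hence \eqref{sub} holds for the fields $T-\omega\cdot X$ on $G=Z$, with $\vartheta=0$ and $\mu_0=1$, in each of finitely many charts of the sphere. Take $L=\lambda^{1/M}$ and $\mu=\lambda/L$. The kernel of $H_\mu$ is smooth at scale $1/\mu$, so $\|P_\lambda H_\mu\|\lesssim(\mu/\lambda)^M=\lambda^{-1}$. Proposition \ref{P2} therefore gives $\|P_\lambda u\|_2\lesssim\lambda^{-1/2+2/M}\|f\|_2$. We conclude by Bernstein's inequality and \eqref{LP}.

It remains to prove the two propositions.

\section{$L^2$ control of high frequencies}

This section proves Proposition \ref{P2}. All functions in it range over definable families whose parameters include $L$, $\mu$ and those of $c,\vartheta$. Constants may depend on the families, but not on the parameters.

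\subsection{Reduction to chirps}

If $\mathcal D=D_s+i\vartheta(s)$, integration by parts gives $F_s=\int_0^1e^{r\mathcal D}F_s\,dr-\int_0^1(1-r)e^{r\mathcal D}\mathcal DF_s\,dr$. We therefore consider
\[
\T F(z)=\int_{[0,1]^d}\int_0^1\beta(r)e^{ir\vartheta(s)}F(ze^{rD_s},s)\,dr\,ds,\qquad\beta(r)=1\ \text{or}\ 1-r .
\]
It suffices to prove
\begin{equation}\label{dy}
\|(H_{2\mu}-H_\mu)\T\|_{2\to2}\lesssim L\mu^{-1/2}.
\end{equation}
Indeed, the pairs $(2^i\mu,2^{i/4}L)$, $i\geq0$, satisfy the same hypotheses as $(\mu,L)$, and the resulting bounds form a geometric series.

We fix the integers $q=2MQ+1$, $A=Mq$, $n=2A$, and put
\[
\nu=\mu/L\ge\mu_0,\qquad h=L^{1/2}/\mu\le1 .
\]
Let $S$ be the average over the ball $B=\{|b|\le\mu^{-2}\}$, a self-adjoint convolution.

We have $H_{2\mu}-H_\mu=\sum_jB_j$, where
\[
B_j=(-1)^M\int_{4^{-M}}^1\exp(-r\mu^{-2M}\mathcal R)\,dr\ (Y_j/\mu)^{2M}.
\]
Fix $j$ and write $Y=Y_j$. The kernel of $B_j$ is a Schwartz function dilated to scale $1/\mu$, so $\|B_j-B_jS\|\lesssim\mu^{-1}$. Let $P=\int\rho(r)e^{hrY}dr$, where $\rho$ is a smooth probability density supported in $[-1,1]$. Then $\|B_jP\|\lesssim(h\mu)^{-2M}\le\mu^{-1}$. Thus
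\[
B_j=B_jS(\Id-P)^n+O(\mu^{-1}).
\]
The operator $(\Id-P)^n$ is an average of operators $\Delta=\prod_{i=1}^n(\Id-e^{r_iY})$ with $|r_i|\le h$. So \eqref{dy} follows from
\begin{equation}\label{goal}
\|S\Delta\T\|\lesssim L^{1/2}\nu^{-1/2}.
\end{equation}

A \emph{chirp}, on $G$ or on $G\times[0,1]^d$, is a function $be^{i\phi}$ with $b$ complex and $\phi$ real, both in definable families. We require the $b$ to be uniformly bounded and supported in a fixed ball. No bound is imposed on $\phi$. We write $f\prec a$ if
\[
f=\int f_\eta\,dm(\eta)+f_{\rm err},
\]
where the $f_\eta$ are chirps with $\|f_\eta\|_2\lesssim a$, the positive measure $m$ has mass $O(\log^CL)$, and $\|f_{\rm err}\|_2\lesssim L^{-A}\log^CL$.

\begin{lem}[Action on chirps]\label{act}
Put $\kappa=(\nu^{-1}\log L)^{1/2}$. For chirps $f$ on $G\times[0,1]^d$ and $g$ on $G$,
\[
\Delta\T f\prec\kappa\|f\|_2,\qquad \T^*\Delta^*g\prec\kappa\|g\|_2 .
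\]
\end{lem}

Let us admit this lemma and prove \eqref{goal}. Put $\Gamma=\Delta\T\T^*\Delta^*$ and apply the lemma $2q$ times, starting from the chirp $\one_B$. The operators are uniformly bounded on $L^2$, so the errors remain of the same order. As $L^{-A}\le\nu^{-q}$, we get $\|\Gamma^q\one_B\|_2\lesssim\nu^{-q}\log^CL$.

The operator $\Gamma$ commutes with left translations, so $\|\Gamma^qS\|\le|B|^{-1}\|\Gamma^q\one_B\|_1$. The last function has uniformly bounded support, and $|B|^{-1}\lesssim L^{2MQ}$. Finally, $\Gamma\ge0$, so $\langle\Gamma g,g\rangle^q\le\langle\Gamma^qg,g\rangle$ when $\|g\|_2\le1$. Therefore
\[
\|S\Delta\T\|^{2q}=\|S\Gamma S\|^q\le\|S\Gamma^qS\|\lesssim L^{2MQ+1}\nu^{-q}=(L/\nu)^q,
\]
which is \eqref{goal}.

\subsection{Three technical lemmas}

\begin{lem}[Stationary sets]\label{stat}
Let $a(x,s)$ and $\Phi(x,s)$, $s\in[0,1]^{d'}$, be definable, with $a$ uniformly bounded and $\Phi$ real. Then
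\[
\int ae^{i\Phi}ds=\int b_\eta(x)e^{i\psi_\eta(x)}dm(\eta)+O(L^{-A}\log^CL),
\]
where $m$ has mass $O(\log^CL)$, the pairs $(b_\eta,\psi_\eta)$ form a definable family, and
\begin{equation}\label{subord}
|b_\eta(x)|\le\int|a(x,s)|\,\one\{|\Phi(x,s)-\psi_\eta(x)|\le d'\}\,ds .
\end{equation}
In particular, the error vanishes where $a(x,\cdot)=0$.
\end{lem}

\begin{proof}
By induction we may take $d'=1$, and by linearity $0\le a\le1$. Cut $[0,1]$ into boundedly many intervals on which $\Phi$ is $C^1$, either $|\Phi'|\le1$ or $|\Phi'|>1$ throughout, and $\varrho=a/\max(1,|\Phi'|)$ is monotone. On such an interval $J$, use the variable $\sigma=s$ in the first case, and the increasing one of $\sigma=\pm\Phi$ in the second. The sets $J_y=\{\varrho>y\}$ are intervals, and
\[
\int_Jae^{i\Phi}ds=\int_0^1\Big(y\int_{J_y}e^{i\Phi}d\sigma\Big)\frac{dy}y .
\]
The inner integral has modulus at most $2$, so the range $y<L^{-A}$ goes into the error. The remaining range has measure $A\log L$ for $dy/y$.

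Let $l$ be the $\sigma$-length of $J_y$; note that $yl\le\int_{J_y}a\,ds$. If $l\le1$, the bracket equals $\int_0^1yl\,e^{i\Phi(s_r)}dr$, where $s_r$ is at $\sigma$-distance $rl$ from the left end. Since $\Phi$ varies by at most $1$ on $J_y$, the amplitude $yl$ satisfies \eqref{subord}.

If $l>1$, then $\sigma=\pm\Phi$. The bracket equals $\pm iy(e^{i\Phi_1}-e^{i\Phi_2})$, where $\Phi_1,\Phi_2$ are the limits of $\Phi$ at the two ends. The part of $J_y$ where $|\Phi-\Phi_i|\le1$ has $\sigma$-length $1$, so the amplitude $y$ satisfies \eqref{subord}. All these quantities are definable in $x,y,r$ and the parameters.
\end{proof}

We call a chirp $be^{i\psi}$ on $G$ \emph{rough} if $|Y\psi|\ge\nu$ almost everywhere on $\{b\ne0\}$. The translations $e^{rY}$ preserve this property.

\begin{lem}[Rough part]\label{rough}
Every chirp $g=be^{i\psi}$ on $G$ can be written as $g'+g''$, where $g'=b'e^{i\psi'}$ is a rough chirp and
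\[
|b'|\le|b|,\qquad|\psi'-\psi|\lesssim1,\qquad\|\Delta g''\|_2+\|\Delta^*g''\|_2\lesssim L^{-A}.
\]
\end{lem}

\begin{proof}
We work on each line $ze^{\R Y}$, and take derivatives along it. Let $\mathcal G$ be the open set where $b,\psi$ are $C^n$ and $|Y^ib|,|Y^i\psi|<\nu^i$ for $1\le i\le n$. Let $d_\pm$ be the distances to the complement of $\mathcal G$ on either side. Put $\zeta=\zeta_0(\nu d_+)\zeta_0(\nu d_-)$, where $\zeta_0$ is a nondecreasing piecewise polynomial $C^n$ function, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty]$.

Take $g''=\zeta g$. Then $|Y^ng''|\lesssim\nu^n$, so $|\Delta g''|$ and $|\Delta^*g''|$ are $O((h\nu)^n)=O(L^{-A})$.

The set $\mathcal E=\{\zeta\ne1,\ |Y\psi|<\nu\}$ has boundedly many components, and we claim that its length is $O(1/\nu)$. This is clear for its part inside $\mathcal G$. Up to finitely many points, the rest is covered by boundedly many intervals on which one of the bounded functions $\operatorname{Re}b$, $\operatorname{Im}b$, $\nu^{-1}Y\psi$ has a derivative of some order $i\ge1$ of modulus at least $\nu^i/2$. An $i$-th finite difference shows that such an interval has length $O(1/\nu)$.

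On $\mathcal E$, let $\varrho$ be the distance to the left end of the component; elsewhere let $\varrho=0$. Put $\psi'=\psi+2\nu\varrho$ and $b'=(1-\zeta)be^{-2i\nu\varrho}$. Then $b'$ is definable because $\nu\varrho$ is bounded, and $g'=(1-\zeta)g$ is rough.
\end{proof}

\begin{lem}[Schur test]\label{schur}
Let $f=ae^{i\phi}$ be a chirp on $G\times[0,1]^d$, let $g=be^{i\psi}$ be a rough chirp, and let $C_1>0$. Then
\[
\mathcal B(f,g):=\int|a(ze^{rD_s},s)|\,|b(z)|\,\one\{|\phi(ze^{rD_s},s)+r\vartheta(s)-\psi(z)|\le C_1\}\,dz\,dr\,ds
\]
is $O(\kappa\|f\|_2\|g\|_2)$. Here $0\le r\le1$.
\end{lem}

\begin{proof}
We use the Cauchy--Schwarz inequality with the weight $w(z,s)=1+|D_s\psi(z)+\vartheta(s)|$.

For almost every $z$ with $b(z)\ne0$, the vector $\xi=(Y_j\psi(z))_j$ has length at least $\nu$. By \eqref{sub}, $\int w(z,s)^{-1}ds\lesssim\kappa^2$. So the integral of $|b|^2/w$ is $O(\kappa^2\|g\|_2^2)$.

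Now fix $y=ze^{rD_s}$ and $s$, and put $\gamma(r)=r\vartheta(s)-\psi(ye^{-rD_s})$. Then $w=1+|\gamma'(r)|$, and the indicator confines $\gamma(r)$ to an interval of length $2C_1$. Since $\gamma$ has boundedly many intervals of monotonicity and continuity, the integral in $r$ of $w$ times the indicator is $O(1)$. So the integral of $|a|^2w$ times the indicator is $O(\|f\|_2^2)$.
\end{proof}

\subsection{Proof of Lemma \ref{act}}

Lemma \ref{stat} in the variables $(r,s)$ writes $\T f$, up to an admissible error, as a superposition of chirps $g_\eta$. Split each of them by Lemma \ref{rough}. The terms $\Delta g''_\eta$ go into the error. By \eqref{subord} and Lemma \ref{schur},
\[
\|g'_\eta\|_2^2\le\int|g'_\eta||g_\eta|\le\mathcal B(f,g'_\eta)\lesssim\kappa\|f\|_2\|g'_\eta\|_2 .
\]
As $\Delta g_\eta'$ is a signed sum of $2^n$ translates of $g'_\eta$, the first assertion follows.

For the second, split $g$ first. Up to an admissible error, $\Delta^*g$ is a sum of $2^n$ rough chirps $\tilde g$ with $\|\tilde g\|_2\le\|g\|_2$. We have
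\[
\T^*\tilde g(y,s)=\int_0^1\beta(r)e^{-ir\vartheta(s)}\tilde g(ye^{-rD_s})\,dr .
\]
Lemma \ref{stat} in the variable $r$ writes this as a superposition of chirps $f_\eta$, and
\[
\|f_\eta\|_2^2\le\mathcal B(f_\eta,\tilde g)\lesssim\kappa\|f_\eta\|_2\|g\|_2 .
\]
This proves Lemma \ref{act}, and with it Proposition \ref{P2}. \qed

\section{$L^3$ inequality for circles}

This section proves Proposition \ref{P3}. Implicit constants may depend on $M$ and $k$. \emph{The exponents $C$ in $L^C$ depend only on $k$.} We may suppose $\lambda$ large, and we put $L=\lceil\lambda^{1/(M-3)}\rceil\le2\lambda^{4/M}$. We write $F_s$ for $F_{\omega(s)}$.

\subsection{Decomposition along arcs}

The arcs of generation $j$ are obtained by dividing $[0,2\pi]$ into $L^j$ equal intervals, of length $\theta_j=2\pi L^{-j}$. Let $J\le M$ be the first generation with $\lambda\theta_J^2<1$. To an arc $I$ with centre $c$ and length $\theta$ we attach the frame
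\[
E_I=(E_I^0,E_I^1,E^2)=\Big(\frac{V_c}{\lambda\theta^2},\frac{V'_c}{\lambda\theta},\frac T\lambda\Big)
\]
and the corresponding automorphism $\Phi_I$ of $Z$. Formula \eqref{rot} and its derivative give two facts.
\begin{itemize}
\item[(i)] For $s\in I$, the vectors $V_s/(\lambda\theta^2)$ and $V'_s/(\lambda\theta)$ have bounded coordinates in $E_I$.
\item[(ii)] If $I\subset K$ and $\varrho=|I|/|K|$, then $E_K^0$ and $E_K^1$ have the form $O(\varrho)E_I^0+O(\varrho)E^1_I+O(1)E^2$.
\end{itemize}

The elements $Y_0=V_c$, $Y_1=\theta V_c'$ generate a copy of $N$ inside $Z$. Let $H_I$ be the operator $H_\mu$ of this subgroup, with $\mu=L^2\lambda\theta^2$, acting on functions on $Z$. Note that $Y_i/\mu=L^{-2}E_I^i$. Put
\[
u_I=P_\lambda\int_IF_s\,ds,\qquad w_I=\begin{cases}(\Id-H_I)u_I&\text{in generations }j<J,\\ u_I&\text{in generation }J.\end{cases}
\]

\begin{lem}[Size of $w_I$]\label{size}
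$\|w_I\|_{L^3(Z)}^3\lesssim\lambda^{-1}\|f\|^3_{L^3(N\times I)}$.
\end{lem}

\begin{proof}
We have $\|w_I\|_\infty\lesssim\theta\|f\|_\infty$. By interpolation it suffices to prove
\begin{equation}\label{w2}
\|w_I\|_2\lesssim(\lambda\theta)^{-1/2}\|f\|_{L^2(N\times I)} .
\end{equation}
In generation $J$ this is the Cauchy--Schwarz inequality, since $\theta\le(\lambda\theta)^{-1}$.

Otherwise $\lambda\theta^2\ge1$. Apply the automorphism given by the frame $(Y_0,Y_1,T)$, and take the Fourier transform along $T$, with dual variable $|\tau|\le2\lambda$. By \eqref{rot}, for $|s|\le1/2$ the field $V_{c+\theta s}$ becomes
\[
\cos(\theta s)\,Y_0+\theta^{-1}\sin(\theta s)\,Y_1+i\vartheta(s),\qquad\vartheta(s)=\tau(1-\cos\theta s).
\]
Its coefficients form a definable family, and $|\vartheta|+|\vartheta'|\le2\lambda\theta^2$. Let $\gamma(s)=\xi_0\cos\theta s+\xi_1\theta^{-1}\sin\theta s+\vartheta(s)$. The Wronskian of the first two functions is $1$. Hence $|\gamma|+|\gamma'|\gtrsim|\xi|$ for $|\xi|\ge\mu_0=C\lambda\theta^2$. As $\gamma$ has boundedly many intervals of monotonicity, \eqref{sub} follows.

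For large $\lambda$ we have $L\mu_0\le\mu\le L^M$. Proposition \ref{P2} and Plancherel's theorem bound $\|w_I\|_2$ by $CL\mu^{-1/2}\theta^{1/2}\|f\|_{L^2(N\times I)}$, which is \eqref{w2}.
\end{proof}

For an arc $I$ of generation $j$, with ancestors $I_0\supset\dots\supset I_{j-1}$, put
\[
g_I=H_{I_0}\cdots H_{I_{j-1}}w_I .
\]
Before generation $J$ we have $u_I=w_I+H_I\sum_{I'}u_{I'}$, the sum being over the children of $I$. Hence $P_\lambda u$ is the sum of the $g_I$ over all arcs of generations $0,\dots,J$. Generation $0$ is controlled by Lemma \ref{size} and Bernstein's inequality.

We now fix a generation $j\ge1$. The letter $I$ denotes its arcs; we discard those with $w_I=0$, and write $\theta=\theta_j$ and $g=\sum_Ig_I$.

\begin{lem}[Majorants]\label{maj}
There are positive functions $U_I$ on $Z$ such that
\begin{gather}
\lambda\sum_I\|U_I\|_3^3\lesssim L^C\|f\|_3^3,\label{U1}\\
U_I(z\,\Phi_I(L^5.b))\le(1+|b|)^{Q+1}U_I(z)\qquad(z,b\in Z),\label{U2}\\
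|E_I^{i_1}\cdots E_I^{i_n}g_I|\le C_nL^{4n}U_I\qquad(n\ge0,\ i_1,\dots,i_n\in\{0,1\}).\label{U3}
\end{gather}
\end{lem}

\begin{proof}
Put
\[
U_I(z)=L^C\int_Z|w_I(z\,\Phi_I(L^5.b))|\,(1+|b|)^{-Q-1}db .
\]
Then \eqref{U1} follows from Lemma \ref{size}, and \eqref{U2} from the triangle inequality.

Let $\Psi$ be the automorphism of the frame $\tilde E=(L^{-2}E^0_{I_{j-1}},L^{-2}E^1_{I_{j-1}},E^2)$. Let $\tilde P_\lambda$ be a smooth frequency cutoff in $t$ with $\tilde P_\lambda P_\lambda=P_\lambda$. In the coordinates given by $\Psi$, the operator $H_{I_{j-1}}\tilde P_\lambda$ is convolution with a fixed Schwartz function on $Z$. By (ii), each other $H_{I_i}$ is convolution with a measure whose moments of every order are uniformly bounded. So
\[
g_I(z)=\int w_I(z\Psi(b))\,k_I(b)\,db,
\]
with $k_I$ in a bounded subset of the Schwartz space.

By (i), $E_I^0$ and $E_I^1$ have coordinates $O(L^4)$ in $\tilde E$. The left side of \eqref{U3} is thus at most $C_nL^{4n}\int|w_I(z\Psi(b))|(1+|b|)^{-Q-1}db$. Substitute $\Psi(b)=\Phi_I(L^5.b')$. We have $|b'|\lesssim|b|$ by (ii), and the Jacobian is $O(L^C)$. This gives \eqref{U3}.
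\end{proof}

\subsection{Plan of the proof}

Put $U=\sum_IU_I$. The proposition rests on the following two lemmas. The first uses the curvature of the cone. The second recognizes $U$ as an instance of the operator that we are estimating.

\begin{lem}[Weighted decoupling on $Z$]\label{wd}
$\displaystyle\int_Z\frac{|g|^4}U\lesssim L^C\sum_I\|U_I\|_3^3$.
\end{lem}

\begin{lem}[Maximal function of $U$]\label{ret}
$\|\sup_tU\|_{L^3(N)}\lesssim L^C\,\Nn_3(\delta)\|f\|_3$.
\end{lem}

Let us admit them. We have $g=\tilde P_\lambda g$, and $U(x,t')\le(1+\lambda|t-t'|)^{Q+1}U(x,t)$ by \eqref{U2}. The rapid decay of the kernel of $\tilde P_\lambda$ gives
\[
\sup_t\frac{|g(x,t)|^4}{U(x,t)}\lesssim\lambda\int\frac{|g(x,t')|^4}{U(x,t')}\,dt' .
\]
H\"older's inequality with $\frac13=\frac14+\frac1{12}$, the two lemmas and \eqref{U1} now yield
\[
\Big\|\sup_t|g|\Big\|_3\lesssim\Big(\lambda\int_Z\frac{|g|^4}U\Big)^{1/4}\Big\|\sup_tU\Big\|_3^{1/4}\lesssim L^C\,\Nn_3(\delta)^{1/4}\|f\|_3 .
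\]
Summing over the generations proves Proposition \ref{P3}.

\subsection{Proof of Lemma \ref{wd}}

For an arc $K$ of generation $i\le j$, we use in this subsection the notation
\[
g^K=\sum_{I\subset K}g_I,\qquad U^K=\sum_{I\subset K}U_I,\qquad\mathcal E(K)=\int_Z\frac{|g^K|^4}{U^K},
\]
omitting the arcs for which the sums are empty. We claim that for $i\le j-10$ and all $\epsilon>0$, $n\ge1$,
\begin{equation}\label{step}
\mathcal E(K)\le C_{\epsilon,n}\lambda^\epsilon\Big(\sum_{K'}\mathcal E(K')+L^{-4n}\int_Z(U^K)^3\Big),
\end{equation}
where $K'$ runs over the children of $K$. The reason is that, at the scale of $K$, the commutators of $Z$ hardly act on the $g_I$.

\paragraph{Localization.}
For $a\in\V$, let $|a|_K$ be the Euclidean norm of its coordinates in the frame $L^5E_K$. Let $\eta(a)$ be a fixed nonzero Schwartz function of these coordinates, with spectrum in the unit ball. Normalize the measure on $\V$ so that $\|\eta\|_4=1$. By (ii) and \eqref{U2},
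\begin{equation}\label{mod}
\big(U_I(ze^a)/U_I(z)\big)^{\pm1}\lesssim(1+|a|_K)^{Q+1}\qquad(I\subset K).
\end{equation}
The same then holds for $U^K$ and $U^{K'}$. Fix $z$ and put $G_I(a)=\eta(a)g_I(ze^a)$.

\paragraph{Fourier support.}
Let $I\subset K'$ have centre $c$. Let $b$ be one of the vectors $V_c/(\lambda\theta_{i+1}^2)$, $V'_c/(\lambda\theta_{i+1})$. By (i), $|b|_K\lesssim L^{-3}$. The derivative of the exponential map gives
\[
\partial_b\big[g_I(ze^a)\big]=\sum_{m=0}^{k-1}\frac{1}{(m+1)!}\big((-\ad a)^mb\big)g_I(ze^a).
\]
Put $\hat E^l=L^{-4}E_I^l$ for $l=0,1$. Since $\theta/\theta_{i+1}\le L^{-9}$, the vector $b$ is $O(L^{-5})$ times $\hat E^0$ or $\hat E^1$. By (ii), modulo the central element $T$, the vector $a$ is a combination of $\hat E^0,\hat E^1$ with coefficients $O(|a|_K)$. By \eqref{U3}, any word in $\hat E^0,\hat E^1$ applied to $g_I$ is $O(U_I)$. Repeated differentiation, \eqref{mod} and the decay of $\eta$ therefore give
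\[
\|\partial_b^nG_I\|_4\le C_nL^{-n}U_I(z).
\]
Let $\tilde G_I$ be obtained from $G_I$ by smooth Fourier cutoffs to $|\xi(b)|\le2$, equal to $1$ for $|\xi(b)|\le1$, for both choices of $b$. Then
\[
\|G_I-\tilde G_I\|_4\le C_nL^{-n}U_I(z).
\]
As $T$ is central, the spectrum of $G_I$ lies in $\lambda/4\le|\xi(T)|\le4\lambda$. So $\tilde G_I$ has Fourier support in the plank of $K'$.

\paragraph{One step.}
Write $G^{K'}=\sum_{I\subset K'}G_I$, and likewise for $\tilde G$ and for $K$. By \eqref{BD} and the Cauchy--Schwarz inequality,
\[
\|\tilde G^K\|_4^4\lesssim\lambda^\epsilon\Big(\sum_{K'}\|\tilde G^{K'}\|_4^2\Big)^2\le\lambda^\epsilon\,U^K(z)\sum_{K'}\frac{\|\tilde G^{K'}\|_4^4}{U^{K'}(z)} .
\]
Removing the cutoffs on both sides, we get
\[
\frac{\|G^K\|_4^4}{U^K(z)}\lesssim\lambda^\epsilon\Big(\sum_{K'}\frac{\|G^{K'}\|_4^4}{U^{K'}(z)}+L^{-4n}U^K(z)^3\Big).
\]
Integrate in $z$. By \eqref{mod} and the invariance of Haar measure, the integrals of the quotients are comparable to $\mathcal E(K)$ and $\mathcal E(K')$. This proves \eqref{step}.

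\paragraph{Iteration.}
We apply \eqref{step} from generation $0$ until we reach generation $\max(0,j-9)$. This takes at most $M$ steps. An arc $K$ of that generation contains at most $L^9$ arcs $I$, and $|g^K|\lesssim U^K$ by \eqref{U3}. Hence
\[
\mathcal E(K)\lesssim\int(U^K)^3\le L^{18}\sum_{I\subset K}\|U_I\|_3^3 .
\]
For the error terms we use $(U^K)^3\le L^{2M}\sum_{I\subset K}U_I^3$ and take $n=M$. Taking $\epsilon=M^{-2}$ makes $\lambda^{\epsilon M}\le L$, and the lemma follows with $C=19$. \qed

\subsection{Proof of Lemma \ref{ret}}

Put $\ell=(\lambda\theta^2)^{-1}$ and fix $t_0\in\R$. Let $0\le t\le\ell$, $t\le r\le t+1/\lambda$ and $s\in I$. Then
\[
(xe^{r\omega(s)\cdot X},t_0)=(x,t_0+t)\,e^{-rV_s+(r-t)T}.
\]
By (i), the last exponent has bounded coordinates in $E_I$. By \eqref{U2}, $U_I$ has comparable values at these two points. Define $h(y,s)=\theta^{-1}U_I(y,t_0)$ for $s\in I$. Averaging in $r$ and $s$ and summing over $I$, we find
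\[
\sup_{0\le t\le\ell}U(x,t_0+t)\lesssim\K^\ell_{\theta^2}h(x),\qquad\|h\|_3^3=\theta^{-2}\sum_I\|U_I(\cdot,t_0)\|_3^3 .
\]
Moreover $\sup_tU(x,t)^3\le\ell^{-1}\int\sup_{0\le t\le\ell}U(x,t_0+t)^3\,dt_0$. Consequently
\[
\Big\|\sup_tU\Big\|_3^3\lesssim\Nn_3(\theta^2)^3\,\lambda\sum_I\|U_I\|_3^3 .
\]
Since $\theta^2\ge L^{-2}\lambda^{-1}\ge L^{-2}\delta/2$, \eqref{mono} gives $\Nn_3(\theta^2)\lesssim L^2\Nn_3(\delta)$. We conclude by \eqref{U1}. \qed

\medskip
The main theorem is now proved, and with it Theorems \ref{T1} and \ref{T3}.a).

\section{Necessary conditions}

This section proves Theorems \ref{T2} and \ref{T3}.b). In the first two subsections $N=N_{2,k}$ has dimension $n$, sizes are Euclidean in exponential coordinates, and $\omega_s=\omega(s)\cdot X$. Put
\begin{equation}\label{W}
W(t,s)=\sum_{m\ge0}\frac{(-1)^mt^{m+1}}{(m+1)!}(\ad\omega_s)^m\omega_s',
\end{equation}
so that $\partial_s[\phi(xe^{t\omega_s})]=(W(t,s)\phi)(xe^{t\omega_s})$ for every smooth $\phi$.

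\subsection{Test functions}

\begin{lem}\label{test}
Let $\phi$ be a real polynomial with $\phi(0)=0$ and $X_1\phi(0)\ne0$. Let $\delta,\ell,\rho$ depend on $\theta\to0$, with $\delta\le\theta^2$ and $\theta\le\ell,\rho\le c_\phi$, where $c_\phi$ is a small constant. Suppose that
\begin{equation}\label{flat}
W(t,s)\phi(y)=O(\delta/\theta)\qquad\text{when }y=O(\theta),\ t-1=O(\ell),\ s=O(\rho).
\end{equation}
If $\A^\alpha$ is bounded on $L^p(N)$, then
\begin{equation}\label{nec}
\delta^{\alpha p-1}\theta^{p-1}\rho\,\ell\lesssim1 .
\end{equation}
The same holds with $\alpha=\sigma$ if $(*)$ holds for the fields $X_1,X_2$ cut off outside a large ball.
\end{lem}

\begin{proof}
Let $f$ be a nonnegative smooth bump equal to $1$ on $\{y=O(\theta),\ |\phi(y)|\le C\delta\}$ and adapted to this set. Then $\|f\|^p_{W^{\sigma,p}}\lesssim\delta^{1-\sigma p}\theta^{n-1}$ for $\sigma\ge0$.

Consider the points $x=ye^{-t_0\omega_{s_0}}$, where $y$ has size at most a small multiple of $\theta$, $|t_0-1|\le\ell$ and $|s_0|\le\rho$. They form a neighbourhood of a piece of surface, of measure $\gtrsim\rho\ell\theta^{n-2}$.

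We have $xe^{t\omega_{s_0}}=ye^{(t-t_0)\omega_{s_0}}$, and $\omega_{s_0}\phi$ stays away from zero near the origin. So $\phi(xe^{t\omega_{s_0}})=0$ for some $t$ with $|t-t_0|\le\theta$. By \eqref{flat}, $f(xe^{r\omega_s})=1$ for $|r-t|\le\delta$ and $|s-s_0|\le\theta$. Thus $A_rf(x)\gtrsim\theta$ for these $r$, and $\A^\alpha f(x)\gtrsim\delta^\alpha\theta$. Both assertions follow.
\end{proof}

To build $\phi$, let $\xi$ be a real linear form and let $\mathcal W$ be a subspace of the Lie algebra with $\xi([\mathcal W,\mathcal W])=0$. Because of this condition, there is a symmetric bilinear form $H$ with $H(y,W)=-\frac12\xi([y,W])$ for all $y$ and all $W\in\mathcal W$. Put $\phi(y)=\xi(y)+\frac12H(y,y)$. The left-invariant field $W$ equals $W+\frac12[y,W]$ at $y$, up to quadratic terms. Therefore, for bounded $W$,
\begin{equation}\label{quad}
W\phi(y)=\xi(W)+O(\theta^2)\qquad\text{if }y=O(\theta)\text{ and }\operatorname{dist}(W,\mathcal W)=O(\theta).
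\end{equation}

\subsection{Proof of Theorem \ref{T2}}

Modulo the second derived algebra, a basis of the Lie algebra is given by $X_1$, $X_2$ and the elements $(\ad X_1)^i(\ad X_2)^j[X_1,X_2]$, $i+j\le k-2$. On the latter, $\ad X_1$ and $\ad X_2$ commute. Let $q(y_1,y_2)$ be any polynomial of degree at most $k-2$. By \eqref{W}, there is a unique form $\xi$, vanishing on the second derived algebra, with $\xi(X_1)=1$, $\xi(X_2)=0$ and
\[
\xi(W(t,s))=-t\sin s+t^2q(t\cos s,t\sin s).
\]

\paragraph{Part c).}
Take $q=y_2\big(1-(1-|y|^2)^m\big)/|y|^2$, of degree $2m-1$. Then $\xi(W(t,s))=-t\sin s\,(1-t^2)^m$. Condition \eqref{flat} holds for $\phi=\xi$, with $\delta=\theta^2$, $\ell=\theta^{1/m}$ and $\rho=c_\phi$. Inequality \eqref{nec} gives $2\alpha p+p-3+1/m\ge0$.

\paragraph{Part a).}
Take $q=y_2(3-2y_1)$, with $\delta=\theta^3$, $\ell=\theta$ and $\rho=\theta^{2/3}$. In the range of \eqref{flat},
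\[
\xi(W(t,s))=-t\sin s\,(1-3t^2+2t^3\cos s)=O\big(|s|(t-1)^2+|s|^3\big)=O(\theta^2).
\]
Let $\mathcal W$ be spanned by $W(1,0)$ and $\partial_sW(1,0)$. Let $\iota$ be the automorphism fixing $X_1$ and changing the sign of $X_2$. The form $\xi$ is invariant under $\iota$, and $\iota W(t,s)=-W(t,-s)$. So $\iota$ changes the sign of $[W(1,0),\partial_sW(1,0)]$, and $\xi([\mathcal W,\mathcal W])=0$.

Also $\operatorname{dist}(W(t,s),\mathcal W)=O(|t-1|+s^2)=O(\theta)$. Thus \eqref{quad} gives \eqref{flat}, and \eqref{nec} gives $3\alpha p+p-7/3\ge0$.

\paragraph{Part b).}
Let $\mathcal W$ be spanned by all the $W(1,s)$. The following lemma is proved in the appendix.

\begin{lem}\label{seven}
If $k\ge7$, there is a real linear form $\xi$ with $\xi(X_1)=1$ which vanishes on $\mathcal W$, on $[\mathcal W,\mathcal W]$ and on every $\partial_tW(1,s)$.
\end{lem}

For this form $\xi(W(t,s))=O((t-1)^2)$. So \eqref{quad} gives \eqref{flat} with $\delta=\theta^3$, $\ell=\theta$ and $\rho=c_\phi$. Inequality \eqref{nec} gives $3\alpha p+p-3\ge0$. \qed

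\subsection{Proof of Theorem \ref{T3}.b)}

If $v=2$ and $\sigma<\alpha_2(p)$, we use Lemma \ref{test} with the data of part c) above and $m$ large.

The other cases come from a single system of vector fields, in the variables $(x,w,z)\in\R\times\R^{v-1}\times\R$. Take $\beta\in C_c^\infty(0,\frac1{10})$ of integral $1$. Take a smooth map $q=(q_2,\dots,q_v)$ with $q(m)=m\,|m|^{-2}(1+|m|^2)^{-1/2}$ for $\frac14\le|m|\le2$. Put
\[
X_1=\partial_x,\qquad X_j=\big(\beta(x)-\beta(x-\tfrac2{10})\big)\partial_{w_j}+\beta(x-\tfrac1{10})\,q_j(w)\,\partial_z\quad(2\le j\le v),
\]
and cut these fields off outside a large ball.

Let $-\frac1{10}<x<0$, $1\le t\le2$ and $\frac34\le\omega_1\le\frac78$. Put $m=(\omega_2,\dots,\omega_v)/\omega_1$, so that $\frac12\le|m|\le1$. The flow of $\omega\cdot X$ first moves $w$ to $w+m$, then adds $m\cdot q(w+m)$ to $z$, and then restores $w$. As $m\cdot q(m)=\omega_1$,
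\[
e^{t\omega\cdot X}(x,w,z)=\big(x+t\omega_1,\ w,\ z+\omega_1+O(|w|)\big).
\]

Let $f$ be a bump at scale $C\delta$ centred at $(1,0,0)$. The maximal function is $\gtrsim\delta$ for $|w|\le\delta$ and $(x,z)$ in a fixed open set. So $(*)$ forces $\delta^{1+(v-1)/p}\lesssim\delta^{-\sigma+(v+1)/p}$, that is, $\sigma\ge2/p-1$. This settles the case $\sigma<\alpha_v(p)$, $v\ge3$.

Finally, suppose that $(*)$ holds with $\sigma=0$. Apply it to $g(x,z)\chi(w/\delta)$, where $g\ge0$ is smooth and $\chi$ is a bump, and let $\delta\to0$. We obtain the $L^p$ boundedness of
\[
g\longmapsto\sup_{1\le t\le2}\int_{3/4}^{7/8}g(x+tr,z+r)\,dr,\qquad -\tfrac1{10}<x<0,\ |z|<1 .
\]
By monotone convergence the bound extends to indicators of open sets.

However, there is a null set in the plane containing, for almost every point, a line through that point with the point removed (Nikodym; see \cite{Da}). Some short arc of directions serves a set of points of positive outer measure. After an affine change of variables, these directions have the form $(t,1)$ with $1\le t\le2$, and a part of positive outer measure lies in our rectangle. Open neighbourhoods of the null set, of measure tending to zero, contradict the bound. \qed

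\section*{Appendix: proof of Lemma \ref{seven}}

We complexify the Lie algebra and put
\[
X_\pm=\tfrac12(X_1\mp iX_2),\qquad Z_0=[X_+,X_-],\qquad u=\ad X_+,\qquad\bar u=\ad X_- .
\]
Then $\omega_s=e^{is}X_++e^{-is}X_-$, and \eqref{W} becomes
\[
-iW(t,s)=t(e^{is}X_+-e^{-is}X_-)+2\sum_{m\ge0}\frac{(-1)^mt^{m+2}}{(m+2)!}(e^{is}u+e^{-is}\bar u)^mZ_0=\sum_je^{ijs}W_j(t).
\]
The term $W_j$ has weight $j$ when $X_\pm$ has weight $\pm1$.

We look for a complex form $\zeta$ with $\zeta(X_+)=1$ which vanishes on all weights other than $1$, on all degrees above $7$, and on the second derived algebra in degree $7$. It must annihilate $W_1$, $\partial_tW_1$ and the brackets $[W_{j+1},W_{-j}]$, $j\ge0$, at $t=1$. For $j\ge2$ these brackets start in degree at least $9$, so four conditions remain.

Note that $u\bar uZ_0=\bar uuZ_0$. Put
\[
e_3=uZ_0,\qquad e_5=u^2\bar uZ_0,\qquad e_5'=\bar uu^2Z_0,\qquad e_7=u^3\bar u^2Z_0 .
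\]
None of these lies in the second derived algebra, while $e_5-e_5'=[Z_0,e_3]$ is a nonzero element of it. So the values of $\zeta$ on these four elements may be chosen freely. Modulo the subspaces already annihilated, at $t=1$,
\begin{align*}
W_1&=X_+-\tfrac13e_3-\tfrac1{60}(2e_5+e_5')-\tfrac1{252}e_7,\\
\partial_tW_1&=X_+-e_3-\tfrac1{12}(2e_5+e_5')-\tfrac1{36}e_7,\\
[W_1,W_0]&=e_3+\tfrac16e_5+\tfrac13(e_5-e_5')+\tfrac1{60}e_7,\\
[W_2,W_{-1}]&=\tfrac1{12}e_5'+\tfrac1{90}e_7 .
\end{align*}
All four are annihilated by the choice
\[
\zeta(e_3)=-\tfrac{39}{16},\qquad\zeta(e_5)=\tfrac{183}2,\qquad\zeta(e_5')=\tfrac{189}2,\qquad\zeta(e_7)=-\tfrac{2835}4 .
\]
We take $\xi=\operatorname{Re}\zeta$ on the real Lie algebra. Since $X_1=X_++X_-$, we have $\xi(X_1)=1$. \qed

\end{document}
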